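\documentclass[fleqn]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
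\newtheorem{remark}{Remark}

\begin{document}
\title[Universal covers of Weyl embeddings]{The relatively universal covers of the Weyl embeddings of Lie incidence geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Grassmannian of the building of a Chevalley group $G(\KK)$ has a projective embedding in a Weyl module $V(\lambda)$. Cardinali, Giuzzi and Pasini have described the relatively universal cover of this embedding for the long root geometry of type $A_n$, and Pasini has done so for types $B_n$ and $D_n$. We determine the cover for all irreducible types and all sets of nodes, over every infinite field, with a restriction in characteristics $2$ and $3$ only when a short node is involved. It is hosted by the local Weyl module of $G$ over the algebra $(\KK\otimes_\ZZ\KK)/I^h$, where $I$ is the kernel of the multiplication map and $h$ is large enough. It follows that the Weyl embedding is relatively universal precisely when $\KK$ has no non-zero derivation or $\langle\lambda,\theta^\vee\rangle=1$, where $\theta$ is the highest root. The same holds over all large finite fields. For the adjoint embeddings of long root geometries, the exceptional ones included, we obtain an explicit formula for the cover in every characteristic.
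\end{abstract}
\maketitle

\section{Introduction}

\subsection{Definitions and earlier results}

Let $\KK$ be a field, $\Phi$ an irreducible root system of rank $n\geq2$ and $G$ the simply connected Chevalley group scheme of type $\Phi$. We write $\alpha_i$ for the simple roots (numbered as in Bourbaki), $\lambda_i$ for the fundamental weights and $\theta$ for the highest root. If all roots have the same length, they count as long. The root elements are denoted by $x_\alpha(t)$, the positive Borel subgroup by $B$, the Lie algebras of $B$ and $G$ over $\KK$ by $\fb\subset\fg$, and the root vectors by $E_\alpha$; see \cite{Steinberg}. We put $\dot s_\alpha:=x_\alpha(-1)x_{-\alpha}(1)x_\alpha(-1)$ and, for $\beta>0$,
\[y_\beta(t):=x_{-\beta}(t),\qquad Y_\beta:=y_\beta(\KK),\qquad F_\beta:=E_{-\beta}.\]

Fix a non-empty set $J\subseteq\{1,\dots,n\}$. The \emph{level} of $\mu=\sum m_i\alpha_i$ is $\lv(\mu):=\sum_{j\in J}m_j$. Let $\Psi$ be the set of roots of positive level, $N:=\prod_{\beta\in\Psi}Y_\beta$, and let $P$ be the group generated by $B(\KK)$ and the $Y_{\alpha_i}$ with $i\notin J$. The \emph{$J$-Grassmannian} $\Gamma$ of the building of $G(\KK)$ has the cosets $gP$ as points. Its lines are the $G(\KK)$-translates of the sets
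\[l_j:=\{y_{\alpha_j}(t)P~:~t\in\KK\}\cup\{\dot s_{\alpha_j}P\},\qquad j\in J.\]
For instance, type $A_n$ with $J=\{1,n\}$ gives the point-hyperplane geometry of $\PG(n,\KK)$.

\subsubsection{Embeddings and their covers}

A projective embedding of $\Gamma$ maps its points injectively onto a spanning set of a projective space, and each line onto a line. An embedding \emph{covers} its projections, and it is \emph{relatively universal} if it has no proper cover. By Ronan's construction (\cite{Ronan}, also \cite[Appendix A]{CGP}), every embedding $\eps:\Gamma\to\PG(V)$ has a relatively universal cover $\heps:\Gamma\to\PG(\hV)$, with a linear projection $\pi:\hV\to V$, and the following hold.
\begin{itemize}
\item[(U1)] If $\eps'$ covers $\eps$ through a linear map $\pi'$, then $\heps$ covers $\eps'$ through a linear map $\varphi$ with $\pi'\varphi=\pi$.
\item[(U2)] A linear automorphism of $V$ which permutes the points and the lines of $\eps(\Gamma)$ has a unique linear lifting to $\hV$ which commutes with $\pi$ and induces the same permutation on $\heps(\Gamma)$.
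\end{itemize}

\subsubsection{The Weyl embedding}

From now on $\lambda:=\sum_{j\in J}\lambda_j$ and $V:=V(\lambda)$ is the Weyl module over $\KK$, with highest weight vector $v_\lambda$. The \emph{Weyl embedding}, or natural embedding, of $\Gamma$ is $\eps:gP\mapsto\langle gv_\lambda\rangle$; see Blok \cite{Blok}. Its image spans $V$ when $\KK$ is infinite or large enough, since $V$ is spanned by the coefficients of the polynomial map $(t_\beta)\mapsto\prod_{\beta>0}y_\beta(t_\beta)v_\lambda$. By (U2), $\hV$ is a $G(\KK)$-module.

If $\Phi$ is not of type $C_n$ (with $B_2=C_2$), we can choose $J$ so that $\lambda=\theta$. Then $\Gamma$ is the \emph{long root geometry}, $V=\fg$ and $\eps$ is the \emph{adjoint embedding}.

\subsubsection{What is known about $\heps$}

Let $\Omega_\KK$ be the space of K\"ahler differentials of $\KK$ over $\ZZ$ and $\fd:=\dim_\KK\Omega_\KK$. The dual of $\Omega_\KK$ is the space $\Der(\KK)$ of derivations. The cardinal $\fd$ is the transcendence degree of $\KK$ in characteristic $0$ and the size of a $p$-basis in characteristic $p$.

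Smith and V\"olklein \cite{SV} discovered that the adjoint embedding of type $A_2$ is relatively universal exactly when $\fd=0$. V\"olklein \cite{V} proved that $\fd=0$ is sufficient for all long root geometries as above. Cardinali, Giuzzi and Pasini \cite[Theorem 1.2]{CGP} described $\heps$ for the long root geometry of type $A_n$: the module $\hV$ is a central extension of $\fg$ by a space of dimension $\fd$. Pasini \cite{Pasini} has recently obtained the analogous result in types $B_n$ and $D_n$. He also reports work in progress by Busch and Van Maldeghem on types $E_6$, $E_7$ and $E_8$.

For a number of other geometries $\eps$ is known to be universal; see the list in \cite[Section 2]{Pasini}. Cardinali and Pasini \cite{CP} proved this for $B_{n,j}$ with $j\in\{2,3\}$ and $j<n$, over number fields and perfect fields of odd characteristic. In \cite[Section 2]{Pasini} it is asked when $\eps$ is relatively universal in general, and whether the dependence on $\fd$ occurs for geometries other than the long root ones.

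\subsection{The main results}

We shall determine $\heps$ for every $\Phi$ and every $J$, under the following hypothesis.
\begin{itemize}
\item[$(*)$] If $\alpha_j$ is short for some $j\in J$, then $\ch(\KK)\neq2$, and also $\ch(\KK)\neq3$ in type $G_2$.
\end{itemize}
This hypothesis is empty in characteristic $0$, in the simply laced types and for long root geometries. In general the kernel of $\pi$ is not a trivial module, so the theory of central extensions used in \cite{CGP,Pasini} does not suffice. Our starting point is the next lemma, which does not need $(*)$.

\begin{lemma}\label{main lemma}
Let $\KK$ be infinite. There is an integer $e$, depending only on $\Phi$, such that $(g_1-1)\cdots(g_e-1)\hV=0$ for all $g_1,\dots,g_e\in N$.
\end{lemma}

Regard $R:=\KK\otimes_\ZZ\KK$ as a $\KK$-algebra through its first factor. Let $a\mapsto\bar a$ be the multiplication map $R\to\KK$ and $I$ its kernel, so that $I/I^2=\Omega_\KK$. Fix any integer $h\geq\lv(\theta)$ and put
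\[\cO:=R/I^h,\qquad \fm:=I/I^h,\qquad \tau:\KK\to\cO,\quad\tau(t):=1\otimes t.\]
Then $\cO$ is a local $\KK$-algebra with residue field $\KK$. The ring homomorphism $\tau$ plays the role of a Taylor expansion: $\tau(t)\equiv t+dt$ modulo $\fm^2$. It induces $\tau:G(\KK)\to G(\cO)$.

Let $\KK$ be infinite. A map between $\KK$-vector spaces is \emph{polynomial} if, on every finite-dimensional subspace, it is a polynomial in the coordinates with vector coefficients. A $\KK$-linear $G(\cO)$-module $M$ is \emph{polynomial} if $a\mapsto x_\alpha(a)u$ is a polynomial map $\cO\to M$ for all $\alpha\in\Phi$ and $u\in M$. A \emph{highest weight module} is a polynomial module together with a generator $w$ such that
\begin{equation}\label{hw}
bw=\lambda(\bar b)w\qquad\text{for all } b\in B(\cO).
\end{equation}
It is called the \emph{local Weyl module} if it maps onto every highest weight module, generator to generator. For $\cO=\KK$ this is $V$. The name comes from the theory of current algebras \cite{ChP,FL}; see Corollary \ref{cor zero}.

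\begin{theorem}\label{main theorem}
Let $\KK$ be infinite and assume $(*)$. Then the local Weyl module $(W,w)$ of $G(\cO)$ exists, and
\[gP~\longmapsto~\langle\tau(g)w\rangle\in\PG(W)\]
is the relatively universal cover of the Weyl embedding of $\Gamma$.
\end{theorem}

For long root geometries we can compute $W$ in closed form. The Chevalley lattice carries an integral invariant symmetric bilinear form with value $1$ on $(E_\theta,F_\theta)$. Let $\kappa$ be the form it induces on $\fg$. For $g\in G(\KK)$ let $g^{-1}dg\in\fg\otimes\Omega_\KK$ be the class of $g^{-1}\tau(g)$ modulo $\fm^2$. In a matrix representation, $dg$ is obtained by applying $d$ to every entry.

\begin{theorem}\label{long root}
Let $\KK$ be any infinite field and $\Gamma$ the long root geometry of a type other than $C_n$. Then $\hV=\fg\oplus\Omega_\KK$, with
\begin{align}
g\cdot(u,\omega)&=\bigl(\Ad(g)u,~\omega+\kappa(g^{-1}dg,u)\bigr),\label{action}\\
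\heps(gP)&=\bigl\langle\bigl(\Ad(g)E_\theta,~\kappa(g^{-1}dg,E_\theta)\bigr)\bigr\rangle.\notag
\end{align}
In particular $\dim\hV=\dim\fg+\fd$.
\end{theorem}

For $G=\mathrm{SL}_{n+1}$ the form $\kappa$ is the trace form, and replacing $g$ by $g^{-1}$ in \eqref{action} gives the right action of \cite[Theorem 1.2]{CGP}. The next two corollaries answer the questions recalled above.

\begin{corollary}\label{cor criterion}
Assume $(*)$.
\begin{enumerate}
\item If $\KK$ is infinite, then $\eps$ is relatively universal if and only if $\Der(\KK)=0$ or $\langle\lambda,\theta^\vee\rangle=1$.
\item There is a constant $q_0$, depending only on $\Phi$, such that $\eps$ is relatively universal whenever $\KK$ is finite with $|\KK|>q_0$.
\end{enumerate}
\end{corollary}

The equality $\langle\lambda,\theta^\vee\rangle=1$ holds exactly for $A_{n,j}$, $B_{n,1}$, $B_{n,n}$, $C_{n,j}$, $D_{n,1}$, $D_{n,n-1}$, $D_{n,n}$, $E_{6,1}$, $E_{6,6}$, $E_{7,7}$, $F_{4,4}$ and $G_{2,1}$. Apart from $G_{2,1}$, these are the geometries listed in \cite[Section 2]{Pasini}.

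\begin{corollary}\label{cor zero}
Let $\ch(\KK)=0$ and $0<\fd<\infty$. Then $\hV$ can be identified with the $\fg\otimes\KK[T_1,\dots,T_\fd]$-module $W_\fd(\lambda)$ generated by a vector $w$ with defining relations
\[(E_\alpha\otimes f)w=0,\qquad(\xi\otimes f)w=\lambda(\xi)f(0)w,\qquad(F_{\alpha_i}\otimes1)^{\langle\lambda,\alpha_i^\vee\rangle+1}w=0,\]
for all polynomials $f$, all $\alpha>0$, all $\xi$ in the Cartan subalgebra and all $i$. In particular:
\begin{enumerate}
\item if $\fd=1$, then $\dim\hV=\prod_{j\in J}\dim W_1(\lambda_j)$, which equals $\prod_{j\in J}\binom{n+1}{j}$ in type $A_n$;
\item if $\Gamma$ is $B_{n,j}$ with $j<n$ and $m=2n+1$, or $D_{n,j}$ with $j<n-1$ and $m=2n$, then
\[\dim\hV=\sum_{0\leq 2i\leq j}\binom{\fd+i-1}{i}\binom{m}{j-2i}.\]
\end{enumerate}
\end{corollary}

\begin{remark}
Whenever $\Gamma$ has an absolutely universal embedding (see \cite{KS}), that embedding is $\heps$. We do not treat small finite fields or the cases excluded by $(*)$, and some restriction is needed in both directions. Indeed $\eps$ has a proper cover for $C_{n,1}$ in characteristic $2$ and for $C_{3,3}$ over $\mathbb F_2$; see \cite[Section 2]{Pasini}. The statement of Theorem \ref{long root} for finite fields is covered by \cite{V}.
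\end{remark}

\begin{remark}
The idea that an abstract representation of $G(\KK)$ should factor through the points of $G$ over an auxiliary algebra goes back to Borel and Tits \cite{BT}; see also Rapinchuk \cite{Rap}. Their results concern finite-dimensional representations and are not used here. The graded Lie rings of Section \ref{sec proof} are those of Lazard \cite{Lazard}, and Lemma \ref{generation} is a version, for any characteristic, of an argument used for current algebras in \cite{FL}.
\end{remark}

\noindent
{\bf Organization of the paper.} Section \ref{sec tools} collects auxiliary facts on group algebras, root strings and polynomial modules. Lemma \ref{main lemma} and Theorem \ref{main theorem} are proved in Section \ref{sec proof} and their consequences in Section \ref{sec cons}. Finite fields are dealt with in the Appendix; until then $\KK$ is infinite.

\section{Unipotent actions and polynomial modules}\label{sec tools}

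\subsection{Augmentation ideals}

For a group $H$, let $\fa(H)$ be the augmentation ideal of $\KK[H]$. We say that $H$ is \emph{unipotent} on a vector or a module $M$, with \emph{index} $e$, if $\fa(H)^eM=0$. We shall use three elementary facts.
\begin{itemize}
\item[(A1)] If $H_1$ normalizes $H_2$ and both are unipotent on an $H_1H_2$-module $M$, with indices $e_1$ and $e_2$, then $H_1H_2$ is unipotent on $M$ with index $e_1e_2$. (Filter $M$ by the submodules $\fa(H_2)^iM$.)
\item[(A2)] Ideals of a commutative ring satisfy $\fc+\fc'\fc''\supseteq(\fc+\fc')(\fc+\fc'')$. By iteration, a sum of products of ideals contains the product of all the sums obtained by selecting one factor from each product.
\item[(A3)] If an abelian group $H$ is generated by subgroups $H_1,\dots,H_r$, then the ideal generated by $\fa(H_1)^e,\dots,\fa(H_r)^e$ contains $\fa(H)^{re}$.
\end{itemize}

The following lemma is needed only in type $G_2$.

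\begin{lemma}\label{Heis}
Let $X=\{x(t)\}$, $Y=\{y(t)\}$ and $Z=\{z(t)\}$ be copies of $(\KK,+)$ generating a group in which $Z$ is central and $y(t)x(s)y(t)^{-1}=x(s)z(st)$. Put $X^c:=\{x(t)z(ct)\}_{t\in\KK}$ and $Y^c:=\{y(t)z(ct)\}_{t\in\KK}$. In a module for this group, suppose that
\[u=\sum_{i=1}^4u_i=\sum_{i=1}^4u'_i,\qquad\fa(X^{c_i})^2u_i=\fa(Y^{c'_i})^2u'_i=0\]
for some $c_i,c_i'\in\KK$. Then $\fa(Z)^{e_0}u=0$, where $e_0$ is an absolute constant.
\end{lemma}
\begin{proof}
For $t\in\KK$ let $\fc_t$ be the ideal of the commutative ring $\KK[XZ]$ generated by $\prod_i\fa(X^{c_i+t})^2$. As $y(t)X^cy(t)^{-1}=X^{c+t}$, this ideal annihilates $y(t)u$.

Choose $t_1,\dots,t_8\in\KK$ so that none of the sums $t_\Sigma:=\sum_{r\in\Sigma}t_r$, for $\emptyset\neq\Sigma\subseteq\{1,\dots,8\}$, is of the form $c_i-c_j$. Since $YZ$ is abelian, the second decomposition of $u$ gives $z_1,\dots,z_8\in Z$ with $\prod_r(1-z_ry(t_r))u=0$. Expanding, we see that $u$ is a $\KK[Z]$-linear combination of the vectors $y(t_\Sigma)u$. So $\fc_0+\prod_\Sigma\fc_{t_\Sigma}$ annihilates $u$.

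By (A2), this ideal contains a product of boundedly many ideals, each generated by some $\fa(X^{c_i})^2$ and $\fa(X^{c_j+t_\Sigma})^2$. As $c_i\neq c_j+t_\Sigma$, the two subgroups generate $XZ$, and (A3) concludes the proof.
\end{proof}

\subsection{Root strings and the graded Lie ring of $N$}\label{strings}

Let $\gamma$ and $\alpha$ be positive roots, with $\gamma$ long and $m:=-\langle\gamma,\alpha^\vee\rangle>0$. Put $Z:=Y_{2\gamma+3\alpha}$ if $m=3$ and $Z:=1$ otherwise, and
\[H:=Y_\gamma Y_{\gamma+\alpha}\cdots Y_{\gamma+m\alpha}Z,\qquad L_t:=y_\alpha(t)Y_\gamma y_\alpha(t)^{-1}\quad(t\in\KK).\]
By Chevalley's commutator formula, $H$ is a group, $Z$ is central in it and $H/Z\cong\KK^{m+1}$. Since $\gamma-\alpha$ is not a root, the image of $y_\alpha(t)y_\gamma(a)y_\alpha(t)^{-1}$ in $H/Z$ is
\begin{equation}\label{Vander}
(a,\,\pm ta,\,\dots,\,\pm t^ma),
\end{equation}
with signs independent of $t$ and $a$. This formula holds over any commutative ring. By Vandermonde's determinant, \emph{any $m+1$ of the groups $L_t$ generate $H$ modulo $Z$}. If $\Phi$ has short roots, each of them is conjugate under the Weyl group to a root $\gamma+\alpha$ as above.

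For a commutative ring $S$ put $N_r(S):=\prod_{\lv(\beta)\geq r}y_\beta(S)$ for $r\geq1$, and $N(S):=N_1(S)$. The commutator formula identifies the graded Lie ring $\bigoplus_rN_r(S)/N_{r+1}(S)$ with
\[\fn(S):=\bigoplus_{\beta\in\Psi}SF_\beta,\]
the class of $y_\beta(a)$ being $aF_\beta$. For a root $\delta$ of level $0$, conjugation by $x_\delta(t)$ induces the adjoint action $\sum_qt^q(\ad E_\delta)^q/q!$ on $\fn(S)$.

\begin{lemma}\label{generation}
Assume $(*)$. Let $S$ be a commutative ring, $I$ an ideal of $S$ and $\tau:\KK\to S$ a ring homomorphism. Let $\fs$ be a Lie subring of $\fn(S)$ which contains $IF_{\alpha_j}$ for all $j\in J$ and is stable under $x_\delta(\tau(t))$ for all $t\in\KK$ and all roots $\delta$ of level $0$. Then $I^{\lv(\beta)}F_\beta\subseteq\fs$ for every $\beta\in\Psi$.
\end{lemma}
\begin{proof}
Suppose that $I^rF_\beta\subseteq\fs$ and $\lv(\delta)=0$. Apply $x_\delta(\tau(t))$ to $\tau(c)aF_\beta$, for $a\in I^r$, $c\in\KK$ and four values of $t$. Vandermonde's determinant gives
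\begin{equation}\label{Levi}
I^r\,\frac{(\ad E_\delta)^q}{q!}F_\beta\subseteq\fs\qquad\text{for all }q\geq0.
\end{equation}

We argue by induction on the height of $\beta\in\Psi$. For simple $\beta$ the claim is an assumption. Otherwise choose a simple root $\alpha$ with $\beta-\alpha\in\Phi$, and let $\gamma=\beta-q\alpha$ be the lowest root of the $\alpha$-string through $\beta$. Then $q\geq1$, $\gamma>0$ and $(\ad F_\alpha)^qF_\gamma=\pm q!F_\beta$.

If $\lv(\alpha)=0$, apply the induction hypothesis to $\gamma$ and use \eqref{Levi}. Let $\lv(\alpha)=1$. If $\alpha$ is long then $q=1$; so $q!$ is invertible in $S$ in any case, by $(*)$. If $\lv(\gamma)>0$, start from $I^{\lv(\gamma)}F_\gamma\subseteq\fs$ and take $q$ brackets with $IF_\alpha$. If $\lv(\gamma)=0$, then \eqref{Levi}, applied to $IF_\alpha$ with $\delta=-\gamma$, gives $I[F_\gamma,F_\alpha]\subseteq\fs$; now take $q-1$ brackets with $IF_\alpha$.
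\end{proof}

\subsection{Polynomial modules}

Put $k:=\mathbb Q$ in characteristic $0$, and $k:=\KK^{p^r}$ with $p^r\geq h$ in characteristic $p$. Then $k$ is an infinite subfield of $\KK$ and
\begin{equation}\label{k}
1\otimes c-c\otimes1\in I^h\qquad\text{for all }c\in k.
\end{equation}
So $\cO=R'/I^h$, where $R':=\KK\otimes_k\KK$ and we keep the symbols $I$, $\tau$ and $\bar a$ for $R'$. The map $\tau:\KK\to R'$ is $k$-linear and takes a $k$-basis of $\KK$ to a $\KK$-basis of $R'$.

\begin{lemma}\label{density}
Let $S$ be $R'$ or $\cO$. A polynomial map on $S^m$ which vanishes on $\tau(\KK^*)^m$ is zero. The same is true of a map defined where $\bar a_1\cdots\bar a_m\neq0$ which, on every finite-dimensional subspace, is a polynomial in the coordinates and the $1/\bar a_i$.
\end{lemma}
\begin{proof}
Any point of $S^m$ lies in the $\KK$-span of finitely many $z_i\in\tau(\KK)^m$, among which we include $(1,\dots,1)$. The value of the map at $\sum c_iz_i$ is a rational function of the $c_i$. It vanishes whenever all $c_i\in k$ and $\bar a_1\cdots\bar a_m\neq0$. This set is Zariski dense, as $k$ is infinite.
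\end{proof}

The group $G(\cO)$ is generated by its root elements. Hence, by Lemma \ref{density}, a linear map between polynomial modules which commutes with $\tau(G(\KK))$ commutes with $G(\cO)$.

If $\dim_\KK\cO<\infty$, the polynomial modules are just the rational modules of $G(\cO)$, regarded as an algebraic group over $\KK$. Indeed $G(\cO)$ is a finite product of root subgroups, so polynomial modules are locally finite, and their matrix coefficients are regular on the big cell and on its translates. For any $\cO$, it follows that a polynomial module is rational for the subgroup $G(\KK)\subseteq G(\cO)$ of \emph{constant} elements, which comes from the $\KK$-algebra structure of $\cO$. We shall also use the universal property of $V$ \cite[II.2.13]{Jantzen}: a rational $G$-module generated by a $B$-eigenvector of weight $\lambda$ is a quotient of $V$.

\begin{lemma}\label{rank one}
Let $w$ be a vector of a polynomial module satisfying \eqref{hw}, and let $\beta$ be a positive root with $l:=\langle\lambda,\beta^\vee\rangle\leq1$. Then $y_\beta(a)w=w+l\bar a\,\dot s_\beta w$ for all $a\in\cO$.
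\end{lemma}
\begin{proof}
For a unit $a$, a computation in $\mathrm{SL}_2$ gives $y_\beta(a)=x_\beta(a^{-1})\dot s_\beta\beta^\vee(a)x_\beta(a^{-1})$. Hence
\[y_\beta(ca)w=(c\bar a)^l\,x_\beta(c^{-1}a^{-1})\dot s_\beta w\qquad(c\in\KK^*).\]
The left side is a polynomial in $c$ with constant term $w$. The right side is $(c\bar a)^l$ times a polynomial in $c^{-1}$ with constant term $\dot s_\beta w$. Comparing the two proves the formula for units. For $a\in\fm$ we deduce $y_\beta(1+a)w=y_\beta(1)w$, whence $y_\beta(a)w=w$.
\end{proof}

\section{Proof of Lemma \ref{main lemma} and Theorem \ref{main theorem}}\label{sec proof}

Let $v\in\hV$ be the representative of $\heps(P)$ with $\pi(v)=v_\lambda$. As $\pi$ is injective on the subspaces corresponding to points and lines of $\Gamma$, we have $bv=\lambda(b)v$ for $b\in B(\KK)$, and
\begin{equation}\label{relations}
x_\alpha(t)v=v\quad(\lv(\alpha)\geq0),\qquad y_{\alpha_j}(t)v=v+t\,\dot s_{\alpha_j}v\quad(j\in J).
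\end{equation}
In particular $\dot s_{\alpha_i}v=v$ for $i\notin J$, and $\fa(Y_{\alpha_i})^2v=0$ for every $i$.

\subsection{Proof of Lemma \ref{main lemma}}

\begin{lemma}\label{cyclic}
We have $\hV=\KK[N]v$.
\end{lemma}
\begin{proof}
Let $U^-:=\prod_{\beta>0}Y_\beta$. By \eqref{relations}, $\KK[U^-]v=\KK[N]v$. The orbit of $v$ spans $\hV$, and $G(\KK)$ is the union of the sets $U^-\dot\sigma B(\KK)$, with $\sigma$ in the Weyl group. So it is enough to show that $\dot\sigma v\in\KK[U^-]v$, which we do by induction on the length of $\sigma$. Write $\dot\sigma=\dot\rho\,\dot s_{\alpha_i}$ with $\rho$ shorter than $\sigma$, so that $\rho\alpha_i>0$. By \eqref{relations}, $\dot s_{\alpha_i}v\in\KK[Y_{\alpha_i}]v$. Therefore $\dot\sigma v\in\KK[Y_{\rho\alpha_i}]\dot\rho v$.
\end{proof}

\begin{proposition}\label{theta}
The group $Y_\theta$ is unipotent on $v$, with an index depending only on $\Phi$.
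\end{proposition}
\begin{proof}
The analogous claim holds for a long simple root. Let $\gamma\neq\theta$ be a long positive root with $\fa(Y_\gamma)^ev=0$. It suffices to find a higher long root whose group is unipotent on $v$, with an index bounded in terms of $e$. As $\gamma$ is not dominant, there is a simple root $\alpha=\alpha_i$ with $m=-\langle\gamma,\alpha^\vee\rangle>0$.

If $i\notin J$, then $\dot s_\alpha$ fixes $v$ and conjugates $Y_\gamma$ to $Y_{\gamma+m\alpha}$, and we are done. Let $i\in J$. We use the notation of Section \ref{strings} and put
\[v_\infty:=\dot s_\alpha v,\qquad v_t:=y_\alpha(t)v=v+tv_\infty,\qquad L_\infty:=\dot s_\alpha Y_\gamma\dot s_\alpha^{-1}=Y_{\gamma+m\alpha}.\]
Then $\fa(L_t)^ev_t=0$ for all $t\in\KK\cup\{\infty\}$.

\smallskip\noindent
{\bf Case 1.} Let $m\leq2$. Then $H$ is abelian. Let $\fc_t$ be the ideal of $\KK[H]$ generated by $\fa(L_t)^e$, and choose $2m$ distinct non-zero scalars $t_1,t_1',\dots,t_m,t'_m$. For each $r$, the vector $v=v_0$ is a linear combination of $v_{t_r}$ and $v_{t'_r}$. So $v$ is annihilated by
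\[\fc_0+\sum_{r=1}^m\fc_{t_r}\fc_{t'_r}.\]
By (A2), this ideal contains a product of $2^m$ ideals, each a sum of $m+1$ ideals $\fc_t$ with distinct values of $t$. Each of these sums contains $\fa(H)^{(m+1)e}$, by \eqref{Vander} and (A3). Thus $H$, and with it $Y_{\gamma+m\alpha}$, is unipotent on $v$.

\smallskip\noindent
{\bf Case 2.} Let $m=3$. Then $\Phi=G_2$, the root $\gamma$ is simple, we can take $e=2$, and $Z=Y_\theta$. The triple $(L_0,L_\infty,Z)$ is as in Lemma \ref{Heis}. The group generated by the elements $x_{\pm\alpha}(t)$ centralizes $Z$ and permutes the $L_t$, $t\in\KK\cup\{\infty\}$, doubly transitively. So $(L_0,L_1,Z)$ is such a triple as well.

Let $\zeta=(g-1)(g'-1)$ with $g,g'\in L_1$. As $\zeta v_1=0$, we have $\zeta v_0=-\zeta v_\infty$. Up to signs, the two sides are sums of four vectors $g''v_0$, respectively $g''v_\infty$, with $g''\in H$. An element of $H$ conjugates $L_0$ to some $L_0^c$ and $L_\infty$ to some $L_\infty^{c'}$. Therefore Lemma \ref{Heis} applies to $\zeta v_0$ and gives
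\[\fa(Z)^{e_0}\fa(L_1)^2v=0.\]
Now every vector of $\fa(Z)^{e_0}v$ is annihilated by both $\fa(L_0)^2$ and $\fa(L_1)^2$. Lemma \ref{Heis}, applied to $(L_0,L_1,Z)$, gives $\fa(Z)^{2e_0}v=0$.
\end{proof}

The group $Y_\theta$ is central in $N$. By Lemma \ref{cyclic} and Proposition \ref{theta}, it is unipotent on the whole of $\hV$. By conjugation, so is every long root subgroup, and hence so are all the groups $L_t$ and $Z$ of Section \ref{strings}. As $H/Z$ is abelian and generated by $m+1$ of the $L_t$, repeated use of (A1) shows that $H$ is unipotent on $\hV$. Thus the short root subgroups are unipotent on $\hV$ too.

Finally, order $\Psi$ by decreasing height. The partial products of the $Y_\beta$ are then normal in $N$, and (A1) shows that $N$ is unipotent on $\hV$. All the indices obtained depend only on $\Phi$. Lemma \ref{main lemma} is proved.

\subsection{Proof of Theorem \ref{main theorem}}

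From now on we assume $(*)$. We first show that the root subgroups act polynomially over the subfield $k$.

\begin{proposition}\label{kpoly}
For every root $\alpha$ and every $t\in\KK$, the map $c\mapsto x_\alpha(ct)$ from $k$ to $\mathrm{End}(\hV)$ is given by a polynomial in $c$, of degree bounded in terms of $\Phi$.
\end{proposition}
\begin{proof}
Put $M_0:=\hV$. For $r\geq1$ let $M_r$ be the span of the vectors
\[(g_1-1)\cdots(g_s-1)v,\qquad g_i\in N_{r_i}(\KK),\quad r_i\geq1,\quad r_1+\dots+r_s\geq r.\]
By Lemma \ref{main lemma}, $M_r=0$ for $r\geq e\,\lv(\theta)$. Let $\overline M:=\bigoplus_rM_r/M_{r+1}$ and let $\bar v\in M_0/M_1$ be the class of $v$. For $g\in N_r(\KK)$, the element $g-1$ induces an operator of degree $r$ on $\overline M$. The identities
\begin{align*}
gg'-1&=(g-1)+(g'-1)+(g-1)(g'-1),\\
gg'g^{-1}g'^{-1}-1&=\bigl((g-1)(g'-1)-(g'-1)(g-1)\bigr)g^{-1}g'^{-1}
\end{align*}
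show that this defines an action of the Lie ring $\fn(\KK)$ on $\overline M$. It extends to an action of $\fn(R)$, in which $(c\otimes t)F_\beta$ acts as $c(y_\beta(t)-1)$. By Lemma \ref{cyclic}, $\overline M$ is generated by $\bar v$.

Let $\fs$ be the annihilator of $\bar v$ in $\fn(R)$. It is a Lie subring. It is stable under $x_\delta(\tau(t))$ when $\lv(\delta)=0$, because $x_\delta(t)$ fixes $v$ and normalizes each $N_r(\KK)$. If $\sum c_i\otimes t_i\in I$ and $j\in J$, then by \eqref{relations}
\[\sum c_i(y_{\alpha_j}(t_i)-1)v=\Bigl(\sum c_it_i\Bigr)\dot s_{\alpha_j}v=0.\]
So $IF_{\alpha_j}\subseteq\fs$. By Lemma \ref{generation}, the ideal $\bigoplus_{\beta\in\Psi}I^hF_\beta$ of $\fn(R)$ annihilates $\bar v$. Hence it annihilates $\overline M$.

Let $D:=\mathrm{Hom}(\ZZ\Phi,k^*)$, and let $\chi\in D$ act on the weight space of $V$ of weight $\lambda-\mu$ as the scalar $\chi(\mu)^{-1}$. Then $\chi$ fixes $v_\lambda$ and $\chi x_\alpha(t)\chi^{-1}=x_\alpha(\chi(\alpha)t)$. By (U2), $D$ acts on $\hV$, fixes $v$ and satisfies the same relation there. In particular it stabilizes every $M_r$. Conjugation by $\chi$ multiplies $aF_\beta$ by $1\otimes\chi(\beta)^{-1}$. By \eqref{k} and the previous paragraph, on $\overline M$ this amounts to multiplication by the scalar $\chi(\beta)^{-1}$.

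Consequently $M_r/M_{r+1}$ is spanned by eigenvectors of $D$, with characters $\chi\mapsto\chi(\mu)^{-1}$, where $\mu$ has level $r$ and is a sum of fewer than $e$ positive roots. Since $k$ is infinite, distinct $\mu$ give distinct characters. So no character occurs in two different quotients $M_r/M_{r+1}$, and $\hV$ is annihilated by a product of finitely many pairwise distinct maximal ideals of $\KK[D]$. By the Chinese remainder theorem,
\[\hV=\bigoplus_\mu M^\mu,\qquad M_r=\bigoplus_{\lv(\mu)\geq r}M^\mu,\]
where $\chi$ acts on $M^\mu$ as $\chi(\mu)^{-1}$.

Let $\beta\in\Psi$ and write $y_\beta(t)=\sum_\nu y_{\beta,\nu}(t)$, where $y_{\beta,\nu}(t)$ maps each $M^\mu$ into $M^{\mu+\nu}$. As $y_\beta(t)-1$ maps $M_r$ into $M_{r+1}$, we have $y_{\beta,0}(t)=1$, and all other non-zero terms have $\lv(\nu)>0$. Conjugation by $\chi^{-1}$ gives
\[y_{\beta,\nu}(\chi(\beta)t)=\chi(\nu)\,y_{\beta,\nu}(t)\qquad(\chi\in D).\]
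If $y_{\beta,\nu}\neq0$, then $\chi(\beta)=1$ forces $\chi(\nu)=1$. Since $\beta$ belongs to a basis of $\ZZ\Phi$ and $k$ is infinite, this implies $\nu\in\ZZ\beta$. Moreover $\chi(\beta)$ takes every value in $k^*$. Therefore
\[y_\beta(ct)=\sum_{0\leq q\leq e\,\lv(\theta)}c^q\,y_{\beta,q\beta}(t)\qquad(c\in k).\]
Every root is conjugate under the Weyl group to a root in $-\Psi$, and the proposition follows.
\end{proof}

\begin{proposition}\label{extension}
There is a polynomial action of $G(\cO)$ on $\hV$ in which $\tau(g)$ acts as $g$, for every $g\in G(\KK)$. With the generator $v$, it makes $\hV$ a highest weight module. Moreover $y_\beta(\fm^{\lv(\beta)})$ fixes $v$ for every $\beta\in\Psi$.
\end{proposition}
\begin{proof}
Let $(t_i)$ be a $k$-basis of $\KK$. For any finite set of indices, Proposition \ref{kpoly} shows that $x_\alpha(\sum c_it_i)=\prod x_\alpha(c_it_i)$ is a polynomial in the $c_i\in k$, with uniquely determined coefficients. Evaluating these polynomials at $c_i\in\KK$, we get a polynomial map
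\[X_\alpha:R'\to\mathrm{End}(\hV),\qquad X_\alpha(\tau(t))=x_\alpha(t).\]
By Lemma \ref{density}, the $X_\alpha(a)$ satisfy the additivity and commutator relations, as well as the usual relations for conjugation by the $\dot s_{\alpha_i}$. For the same reason, \eqref{relations} gives
\[X_\alpha(a)v=v\quad(\lv(\alpha)\geq0),\qquad X_{-\alpha_j}(a)v=v+\bar a\,\dot s_{\alpha_j}v\quad(j\in J).\]
The additivity and commutator relations are a presentation of $N(R')$, so this group acts on $\hV$.

By the commutator formula, $N^\sharp:=\prod_{\beta\in\Psi}y_\beta(I^{\lv(\beta)})$ is a subgroup of $N(R')$, normalized by $x_\delta(\tau(t))$ for $\lv(\delta)=0$. Let $Q$ be the stabilizer of $v$ in $N^\sharp$. The Lie subring
\[\fs:=\bigoplus_r\,(Q\cap N_r(R'))N_{r+1}(R')/N_{r+1}(R')\]
of $\fn(R')$ satisfies the hypotheses of Lemma \ref{generation}. So it is the whole graded ring of $N^\sharp$, and descending induction on $r$ gives $N^\sharp\cap N_r(R')\subseteq Q$. Thus $N^\sharp$ fixes $v$.

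In particular the normal subgroup $\prod_{\beta\in\Psi}y_\beta(I^h)$ of $N(R')$ fixes $v$. By Lemma \ref{cyclic} it acts trivially on $\hV$. Conjugating by the $\dot s_{\alpha_i}$, we get $X_\alpha(I^h)=1$ for all roots $\alpha$. Hence the $X_\alpha$ factor through $\cO$.

We now use Stein's theorem \cite[\S2]{Stein}. For a local ring $\cO$, the group $G(\cO)$ is presented by the generators $x_\alpha(a)$, the additivity and commutator relations, and the relations
\begin{equation}\label{symbols}
\alpha^\vee(a)\alpha^\vee(a')=\alpha^\vee(aa')\qquad(a,a'\in\cO^*).
\end{equation}
Here $\alpha^\vee(a)$ stands for the word $x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a)\dot s_\alpha$. In our ring, $a^{-1}=\sum_{i<h}(\bar a-a)^i/\bar a^{\,i+1}$. So the second part of Lemma \ref{density} applies to \eqref{symbols}, which holds on $\hV$ for $a,a'\in\tau(\KK^*)$. Therefore the $X_\alpha$ define a polynomial action of $G(\cO)$. The same lemma gives $\alpha^\vee(a)v=\bar a^{\langle\lambda,\alpha^\vee\rangle}v$, which completes the proof of \eqref{hw}.
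\end{proof}

\begin{proposition}
The pair $(\hV,v)$ is the local Weyl module of $G(\cO)$.
\end{proposition}
\begin{proof}
Let $(M,w)$ be a highest weight module. Let $G(\cO)$ act on $V$ through $\cO\to\KK$, and put $w':=(v_\lambda,w)\in V\oplus M$. This vector satisfies \eqref{hw}. By Lemma \ref{rank one}, $\tau(P)$ stabilizes $\langle w'\rangle$, and the map
\[\eps':gP\mapsto\langle\tau(g)w'\rangle\]
takes $l_j$ onto the projective line spanned by $w'$ and $\dot s_{\alpha_j}w'$. Its composite with the first projection is $\eps$. So $\eps'$ is an embedding, in the span of its image, and it covers $\eps$.

Let $\varphi$ be as in (U1). The vectors $\varphi(gv)$ and $\tau(g)w'$ represent the same point and have the same first component $gv_\lambda$, so they are equal. Composing $\varphi$ with the second projection, we obtain a linear map $\hV\to M$ with $gv\mapsto\tau(g)w$. It commutes with $\tau(G(\KK))$, hence with $G(\cO)$. It is surjective, because $w$ generates $M$.
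\end{proof}

As $\heps(gP)=\langle\tau(g)v\rangle$, Theorem \ref{main theorem} is proved.

\section{Proof of Theorem \ref{long root} and of the corollaries}\label{sec cons}

\subsection{Covers of the first order}

Take $h\geq2$ and put $\cO':=\cO/\fm^2=\KK\oplus\Omega_\KK$. Then
\[G(\cO')=G(\KK)\ltimes(\fg\otimes\Omega_\KK),\qquad B(\cO')=B(\KK)\ltimes(\fb\otimes\Omega_\KK),\]
and $\tau(g)=g\cdot(g^{-1}dg)$ in $G(\cO')$.

\begin{lemma}\label{first order}
Let $\phi:\fg\otimes V\to C$ be a surjective homomorphism of rational $G$-modules which vanishes on $\fb\otimes v_\lambda$. Let the constant group $G(\KK)$ act componentwise on $V\oplus(C\otimes\Omega_\KK)$, and let $\xi\otimes\omega\in\fg\otimes\Omega_\KK$ act by
\[(u,z)~\longmapsto~(u,~z+\phi(\xi\otimes u)\otimes\omega).\]
This makes $V\oplus(C\otimes\Omega_\KK)$ a highest weight module for $G(\cO)$, with generator $(v_\lambda,0)$.
\end{lemma}
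\begin{proof}
Since $\phi$ is equivariant, the formulas define an action of $G(\cO')$, which is clearly polynomial. Condition \eqref{hw} holds because $\phi(\fb\otimes v_\lambda)=0$. The submodule generated by $(v_\lambda,0)$ contains $V$, hence all vectors $\phi(\xi\otimes u)\otimes\omega$, and these span $C\otimes\Omega_\KK$.
\end{proof}

\subsection{Proof of Theorem \ref{long root}}

Here $\lambda=\theta$, the roots $\alpha_j$ with $j\in J$ are long, and $\lv(\beta)=\langle\beta,\theta^\vee\rangle$. So $(*)$ holds, $\theta$ has level $2$ and all other roots of $\Psi$ have level $1$. We take $h=2$, so that $\fm=\Omega_\KK$.

As $\kappa(\fb,E_\theta)=0$, Lemma \ref{first order} applies with $\phi=\kappa$. It gives a highest weight module $\fg\oplus\Omega_\KK$ on which $\tau(g)$ acts by \eqref{action}. By Theorem \ref{main theorem} there is a surjective homomorphism $\varphi:\hV\to\fg\oplus\Omega_\KK$ with first component $\pi$. We must show that $\varphi$ is injective on $\ker\pi$.

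In the rest of the proof, $G(\KK)$, $N$ and the weights refer to the constant subgroup of $G(\cO)$. The $G(\KK)$-submodule $V_0$ generated by $v$ is a quotient of $V$, and $\pi$ maps it onto $V$. Hence $\hV=V_0\oplus\ker\pi$.

Let $E\subseteq\ker\pi$ be the span of the vectors $y_\theta(a)v-v$ with $a\in\fm$. We have $\hV=\KK[N(\cO)]v$ and $N(\cO)=N\cdot y_\theta(\fm)\prod_{\lv(\beta)=1}y_\beta(\fm)$. The last product fixes $v$, by Proposition \ref{extension}. So $\hV=V_0+\KK[N]E$, which forces $\ker\pi=\KK[N]E$.

Conjugation by the torus shows that, if $u$ has weight $\mu$, the coefficient of $c^q$ in $x_\alpha(ca)u$ has weight $\mu+q\alpha$. Thus $E$ is spanned by vectors of weights $(1-q)\theta$ with $q\geq1$, and all weights of $\ker\pi$ are $\leq0$. The set of these weights is invariant under the Weyl group, and $0$ is the only dominant weight which is $\leq0$. Hence $\ker\pi$ has only the weight $0$.

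It follows that all root elements act trivially on $\ker\pi$, that $\ker\pi=E$, and that $y_\theta(ca)v=v+c\,\psi(a)$ for a map $\psi:\fm\to\ker\pi$. This map is additive, hence linear and surjective. Finally
\[\varphi(\psi(a))=(0,\kappa(F_\theta,E_\theta)a)=(0,a).\]
So $\varphi$ is injective on $\ker\pi$, as required.

\subsection{Proof of Corollary \ref{cor criterion}(1)}

If $\Der(\KK)=0$, then $I=I^2$ and $\cO=\KK$. So the local Weyl module is $V$.

Suppose that $\langle\lambda,\theta^\vee\rangle=1$. By Lemma \ref{rank one}, $y_\theta(\fm)$ fixes $v$. As it commutes with $N(\cO)$, it acts trivially on $\hV$. By conjugation, $x_\alpha(\fm)$ acts trivially for every long root $\alpha$. The same follows for the short roots from \eqref{Vander}, with $a\in\fm$ and $t\in\KK$. Hence the action of $G(\cO)$ factors through $\cO\to\KK$. So $\hV$ is a quotient of $V$, and $\pi$ is an isomorphism.

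Conversely, suppose that $\Omega_\KK\neq0$ and $\langle\lambda,\theta^\vee\rangle\geq2$. Let $C$ be the quotient of $\fg\otimes V$ by the submodule $C_0$ generated by $\fb\otimes v_\lambda$. By Lemma \ref{first order} and Theorem \ref{main theorem}, $\ker\pi$ maps onto $C\otimes\Omega_\KK$. So it suffices to prove that $C\neq0$.

The space $C_0$ is spanned by the reductions of the vectors obtained by applying Kostant's $\ZZ$-form to $\fb_\ZZ\otimes v_\lambda$. Hence its dimension is at most that of its analogue over $\mathbb C$, and we may work over $\mathbb C$. There $C_0$ is a quotient of the module induced from the $\fb$-module $\fb\otimes v_\lambda$. So its irreducible constituents have highest weights $\lambda$ or $\lambda+\beta$ with $\beta>0$, all of length at least $|\lambda|$. On the other hand, by the theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}, $V(\lambda)\otimes V(\theta)$ has an irreducible constituent with extremal weight $\lambda-\theta$. Since
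\[|\lambda-\theta|^2=|\lambda|^2-(\langle\lambda,\theta^\vee\rangle-1)|\theta|^2<|\lambda|^2,\]
this constituent does not occur in $C_0$. Therefore $C\neq0$.

\subsection{Proof of Corollary \ref{cor zero}}

Let $\omega_1,\dots,\omega_\fd$ be a transcendence basis of $\KK$. The homomorphism
\[\KK[T_1,\dots,T_\fd]/(T_1,\dots,T_\fd)^h\longrightarrow\cO,\qquad T_i\mapsto\tau(\omega_i)-\omega_i,\]
is surjective, because the $d\omega_i$ span $\fm/\fm^2$. By Hensel's lemma, $\omega_i\mapsto\omega_i+T_i$ extends to a ring homomorphism on $\KK$ lifting the identity, and this yields a left inverse. So the two algebras are isomorphic. Thus $G(\cO)$ is a connected algebraic group with Lie algebra $\fg\otimes\cO$, the semidirect product of $G$ and a unipotent group with Lie algebra $\fg\otimes\fm$.

The module $W_\fd(\lambda)$ is finite-dimensional \cite[Theorem 1]{FL} and graded by the degree in the $T_i$. For large $h$ it is therefore a $\fg\otimes\cO$-module on which $\fg\otimes\fm$ acts nilpotently. As $G$ is simply connected, it integrates to a highest weight module for $G(\cO)$. Hence it is a quotient of $\hV$. Conversely, $\hV$ is a cyclic rational module, so it is finite-dimensional. Differentiating, we see that $v$ generates it over $\fg\otimes\cO$ and satisfies the defining relations of $W_\fd(\lambda)$. So $\hV\cong W_\fd(\lambda)$.

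The modules $W_\fd(\lambda)$ are defined over $\mathbb Q$, so their dimensions can be computed over $\mathbb C$. Claim (1) is then the product formula for local Weyl modules in one variable. It is due to Chari and Loktev \cite{CL} in type $A_n$, where $W_1(\lambda_j)=V(\lambda_j)$, to Fourier and Littelmann \cite{FoL} in the simply laced types, and to Naoi \cite{Naoi} in general. Claim (2) follows from the theorem of Chari, Fourier and Khandai \cite[Section 7]{CFK}: in those cases $W_\fd(\lambda_j)$ is the direct sum, over $0\leq 2i\leq j$, of $\binom{\fd+i-1}{i}$ copies of $V(\lambda_{j-2i})$, where $\lambda_0:=0$.

\appendix
\section{Finite fields}

We prove Corollary \ref{cor criterion}(2). Here \emph{bounded} and \emph{large} refer to constants depending only on $\Phi$. Let $\KK$ be a large finite field satisfying $(*)$. Then $\eps(\Gamma)$ spans $V$, since the map $(t_\beta)\mapsto\prod y_\beta(t_\beta)v_\lambda$ has bounded degree. The proofs of Lemmas \ref{main lemma} and \ref{generation} need only boundedly many scalars to choose from, so both lemmas remain valid.

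Take $k=\KK$. Then \eqref{k} holds, because $I=I^2$. In the proof of Proposition \ref{kpoly}, the infinity of $k$ is used twice: to distinguish the characters of $D$ given by the elements $\mu$, and to deduce that $\nu\in\ZZ\beta$. In both places only elements of $\ZZ\Phi$ of bounded length occur. So both steps remain valid when the cyclic group $\KK^*$ is large. Hence each $x_\alpha(t)$ acts on $\hV$ as a polynomial in $t\in\KK$ of bounded degree.

The same polynomials define operators $x_\alpha(t)$ on $\hV\otimes\overline\KK$, for $t$ in the algebraic closure $\overline\KK$. Consider the additivity and commutator relations, the relations \eqref{symbols}, and the relations $x_\alpha(t)v=v$ and $\alpha^\vee(t)v=t^{\langle\lambda,\alpha^\vee\rangle}v$ for $\alpha>0$. After clearing denominators, these are polynomial identities of bounded degree in at most two variables. They hold for all values in $\KK^*$, so they hold identically.

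Thus $\hV\otimes\overline\KK$ is a rational $G(\overline\KK)$-module generated by a $B$-eigenvector of weight $\lambda$. It follows that $\dim\hV\leq\dim V$, and $\pi$ is an isomorphism.

\end{document}
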